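\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}

\title{Undecidability of Bandits and Markov Decision Processes\\ under Model Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the exact threshold problem for multiple-environment Markov decision processes is undecidable, already with two environments and nine states. This follows from a stronger result about processes without any state. For every rational discount factor we construct one finite bandit, governed by one of two known models, whose Bayes value cannot be compared algorithmically with a rational number, in either the weak or the strict sense. At a certain rational prior, none of its optimal strategies is computable. In particular, discounted partially observable Markov decision processes are undecidable with two hidden states. The proof applies a backward-forward scheme for martingale selection to the likelihood ratio of the two models.
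\end{abstract}

\noindent\emph{MSC classification:} 90C40, 62L05, 03D35, 60G42.

\section{Introduction}

The simplest form of model uncertainty in sequential decision making is a choice between two fully specified models. One of them generates the data, the decision maker does not know which, and each action both earns a payoff and produces evidence. All that can be learned is summarized by one number, the posterior odds. We ask whether the optimal value of such a problem can be determined exactly.

With a single model, a finite Markov decision process (MDP) is solved by linear programming. Some problems with unknown parameters also have exact solutions, such as Feldman's symmetric two-armed bandit with two hypotheses \cite{Feldman} and Gittins' bandits with independent arms \cite{Gittins}. At the other extreme, Madani, Hanks and Condon \cite{MHC} showed that threshold questions for partially observable MDPs (POMDPs) are undecidable. Their proof goes through probabilistic automata, for which Rote \cite{Rote} has obtained undecidability with seven states. In these constructions the computation is carried by a hidden state that moves.

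Raskin and Sankur \cite{RS} introduced \emph{multiple-environment MDPs} (MEMDPs), in which the state is observed and only the transition kernel, chosen once from a finite list, is hidden. They appear in operations research as multi-model MDPs \cite{SKD}. Several problems that are undecidable for POMDPs become decidable here. For two environments, it is shown in \cite{RS} that winning with probability one, or arbitrarily close to one, can be decided in polynomial time, and that the value can be approximated. Chatterjee, Doyen, Raskin and Sankur \cite{CDRS} decided the value-one problem and approximated the value for any number of environments. Bordais and Raskin \cite{BR} gave approximation algorithms for both the worst-case value and the value under a prior. Finite horizons, with partial observation allowed, are treated in \cite{Brice,Bovy}. The basic \emph{quantitative problem} of \cite{RS,CDRS} asks whether one strategy reaches a target with probability at least $\alpha$ in every environment. It is NP-hard \cite{RS}, and the algorithms in \cite{RS,CDRS,BR} solve only its relaxation with a gap. To the best of our knowledge, its decidability has remained open, even for two environments.

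In this paper we show that it is undecidable. The observed state turns out to be unnecessary: undecidability already holds for a discounted bandit with a two-point prior. The bandit has a safe arm and finitely many risky arms. All risky arms have the same mean payoff under each model, so they differ only in what they reveal. The bandit is fixed once and for all, and the input consists of the prior and the threshold.

Part of our method has a parallel in arbitrage theory. To construct martingales inside a bid-ask spread under model uncertainty, Bayraktar and Zhang \cite{BZ}, building on Rokhlin \cite{Rokhlin}, first shrink the spread to the prices from which a martingale can be continued, and then build the martingale inside what is left. In several dimensions they do so by selecting measures whose density is the desired martingale. Here the density is the likelihood ratio of the two models, and selecting measures means selecting an arm. We design the arms so that the value has an explicit upper bound, which is reached exactly when the odds can be kept from ever jumping below a fixed barrier. This is a martingale selection problem, and in the terminology of \cite{BZ} our scheme takes the following form.

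\emph{Backward recursion}: repeatedly discard those odds above the barrier at which every arm risks a jump to a discarded point.

\emph{Forward extension}: at each surviving point, pull an arm all of whose outcomes survive.

In \cite{BZ} the one-period laws range over a large convex family, and the modified sets are convex. With a finite menu of arms, the surviving set can instead encode the runs of a counter machine. The main obstacle is that a bandit has no control states, so every arm can be pulled at every time. We overcome it by giving each arm outcomes which make the backward recursion discard all rational odds that are not integers. Divisibility then decides which arms can be used.

Several ingredients are classical. That likelihood ratio bounds become exact when there is no overshoot goes back to Wald \cite{Wald}, and our upper bound has the form of the value of a safe-or-risky problem in continuous time, as in \cite{BH}. Storing a configuration in prime exponents and running a program by fractions is due to Minsky \cite{Minsky} and Conway \cite{Conway}. Checking a zero test on a separate branch is due to Lincoln, Mitchell, Scedrov and Shankar \cite{LMSS}. Control states are simulated in stateless vector games in \cite{NPR}, and games without computable winning strategies go back to Rabin \cite{Rabin}.

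Section~\ref{sec:model} describes the models and states the theorems. Section~\ref{sec:one} constructs a single arm. Section~\ref{sec:multi} carries out the backward-forward scheme, and Section~\ref{sec:prog} applies it to counter programs to prove the theorem on bandits. Section~\ref{sec:memdp} treats MEMDPs. The two facts we need from computability theory are in the Appendix.

\section{The Model and Main Results}\label{sec:model}

Let $\N=\{0,1,\dots\}$ and fix a rational discount factor $\beta\in(0,1)$.

\begin{definition}
A \emph{two-model bandit} consists of a finite set $\mathcal A$ of arms and, for each $a\in\mathcal A$, a finite set of rational payoffs with two probability vectors $p_0(\cdot|a)$ and $p_1(\cdot|a)$ on it. The entries of both vectors are rational and strictly positive.
\end{definition}

One model $\theta\in\{0,1\}$ is in force throughout and is not disclosed. At time $n$ the decision maker pulls an arm $a_n$ and observes its payoff $Y_n$, whose conditional law is $p_\theta(\cdot|a_n)$. A \emph{strategy} $\sigma$ assigns a probability vector on $\mathcal A$ to every history $(a_0,Y_0,\dots,a_{n-1},Y_{n-1})$. It is \emph{computable} if an algorithm, given a history, approximates this vector to any requested accuracy. Write $P^\sigma_\theta$ and $E^\sigma_\theta$ for the resulting law and expectation. If $\pi$ is the prior probability of model $0$, the \emph{Bayes value} is
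\[
v(\pi):=\sup_\sigma\big\{\pi J_0(\sigma)+(1-\pi)J_1(\sigma)\big\},\qquad
J_\theta(\sigma):=(1-\beta)E^\sigma_\theta\sum_{n\ge0}\beta^nY_n .
\]
As usual, $\Sigma^0_1$ denotes the recursively enumerable sets and $\Pi^0_1$ their complements. Completeness refers to many-one reductions, and sets complete for either class are undecidable.

\begin{theorem}\label{thm:bandit}
For every rational $\beta\in(0,1)$ there is a two-model bandit, with at most six payoffs per arm, which has the following properties. Here $\pi\in(0,1)$ and $c\in[0,1]$ are rational.
\begin{itemize}
\item[(i)] The set $\{(\pi,c):v(\pi)\ge c\}$ is $\Pi^0_1$-complete.
\item[(ii)] The set $\{(\pi,c):v(\pi)>c\}$ is $\Sigma^0_1$-complete.
\item[(iii)] For some $\pi$, the value $v(\pi)$ is rational and attained, but no computable strategy attains it.
\end{itemize}
\end{theorem}

A two-model bandit is a POMDP with hidden state $\theta$, identity transitions, an observation law depending on the state and the action, and the mean payoff as reward. This gives the following consequence.

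\begin{corollary}
For every rational discount factor in $(0,1)$, the weak and strict threshold problems for discounted POMDPs are undecidable with two hidden states, even if the hidden state never changes.
\end{corollary}

\begin{definition}
An \emph{MEMDP with two environments} consists of finitely many states, including an initial state and a target, a finite set of actions at each state, and two rational transition kernels indexed by $\theta\in\{0,1\}$.
\end{definition}

Strategies may be randomized and may depend on all past states and actions, but not on $\theta$. Let $R_\theta(\sigma)$ be the probability of reaching the target in environment $\theta$. The \emph{worst-case value} is $\sup_\sigma\min_\theta R_\theta(\sigma)$. The \emph{prior value}, for the uniform prior, is $\sup_\sigma\frac12(R_0(\sigma)+R_1(\sigma))$.

\begin{theorem}\label{thm:memdp}
Consider MEMDPs with two environments, nine states and fixed action sets, in which the two kernels have the same supports. Each of the following questions is undecidable.
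\begin{itemize}
\item[(i)] Is there a strategy with $R_0\ge\frac12$ and $R_1\ge\frac12$?
\item[(ii)] Is there a strategy with $R_0>\frac12$ and $R_1>\frac12$? Is there one with finite memory?
\item[(iii)] Is the worst-case value at least $\frac12$? Is it greater than $\frac12$? Likewise for the prior value.
\end{itemize}
Moreover, for one such MEMDP the answer to (i) is yes, but no computable strategy is a witness.
\end{theorem}

\begin{remark}
The number of models is optimal in both theorems, since one model gives an ordinary MDP. Theorem~\ref{thm:memdp} also applies to parity objectives, which include reachability. Neither theorem conflicts with the approximation algorithms cited above, because the gaps in our reductions have no computable positive lower bound.
\end{remark}

\section{The One-Period Case}\label{sec:one}

We specify an arm through the likelihood ratios that it can produce.

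\begin{definition}
A \emph{design} is a triple $(F,x,\varphi)$, where $F\subset\Q_{>0}\setminus\{1\}$ is finite and nonempty, $x:F\to\Q_{>0}$, $\varphi\in\Q_{\ge0}$, and
\begin{equation}\label{design}
\varphi+\sum_{f\in F}x(f)=1,\qquad \sum_{f\in F}x(f)f(f-1)=0,\qquad \mu:=\sum_{f\in F}x(f)f<\beta .
\end{equation}
We call $\varphi$ the \emph{fee}, and say that the design is \emph{free} if $\varphi=0$.
\end{definition}

The second condition forces $F$ to contain a number smaller than $1$. Put
\[
\lambda:=\frac{1-\beta}{1-\mu}\in(0,1),\qquad z(1):=1-\lambda,\qquad z(f):=\lambda x(f)\quad(f\in F).
\]
With sums taken over $F\cup\{1\}$, the conditions \eqref{design} give
\begin{equation}\label{moments}
\sum z(f)=1-\lambda\varphi,\qquad \sum z(f)f=\sum z(f)f^2=1-\lambda+\lambda\mu=\beta .
\end{equation}

\begin{lemma}\label{lem:arm}
For every design there is an arm whose payoffs can be labelled bijectively by $F\cup\{1\}$ so that
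\[
p_1(f)=z(f)f/\beta,\qquad p_0(f)=f\,p_1(f),
\]
and whose mean payoff is $1$ under model $0$ and $-2$ under model $1$.
\end{lemma}

\begin{proof}
By \eqref{moments}, $p_0$ and $p_1$ are probability vectors with positive rational entries. The label has mean $1$ under $p_1$. Let $s>0$ be its variance under $p_1$. Its mean under $p_0$ is then $\sum p_1(f)f^2=1+s$. Assign to the label $f$ the payoff $-2+3(f-1)/s$. These payoffs are rational and distinct, and they have the stated means.
\end{proof}

From now on, a bandit consists of finitely many such \emph{risky} arms and one \emph{safe} arm $*$. The safe arm always pays $0$, and this payoff has label $1$. We write $F_a,x_a,\varphi_a,\lambda_a$ for the data of a risky arm $a$.

Let $N>0$ be the odds of model $0$ against model $1$. Observing the label $f$ changes them to $Nf$. Our upper bound for the value, suitably normalized, will be
\[
H(N):=\frac{((N-1)^+)^2}{N}.
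\]
This function is nondecreasing and $0\le H(N)\le N$. Define the \emph{one-period loss} by
\[
\Delta(N,a):=H(N)-(1-\beta)(N-2)1_{\{a\ne*\}}-\beta\sum_f p_1(f|a)H(Nf).
\]

\begin{lemma}\label{lem:loss}
We have $\Delta\ge0$. Moreover, $\Delta(N,*)=0$ if and only if $N\le1$. For a risky arm $a$, $\Delta(N,a)=0$ if and only if $a$ is free and $NF_a\subseteq[1,\infty)$.
\end{lemma}

\begin{proof}
For the safe arm, $\Delta(N,*)=(1-\beta)H(N)$. For a risky arm, expanding the squares and using \eqref{moments} gives
\begin{equation}\label{square}
(N-1)^2=\lambda\varphi+(1-\beta)N(N-2)+\sum_{f\in F\cup\{1\}}z(f)(Nf-1)^2 .
\end{equation}
Since $\beta Np_1(f)H(Nf)=z(f)((Nf-1)^+)^2$, it follows that
\[
N\Delta(N,a)=\lambda\varphi+\sum_{f\in F}z(f)\big((1-Nf)^+\big)^2\qquad\text{for }N\ge1 .
\]
This proves the claim for $N\ge1$. It also shows that $\Delta(1,a)>0$, because $\min F<1$. On $(0,1]$ we have $\Delta(N,a)=(1-\beta)(2-N)-\beta\sum p_1(f)H(Nf)$, which decreases in $N$. Hence for $N<1$ the loss is positive, and the inclusion $NF\subseteq[1,\infty)$ fails as well.
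\end{proof}

\section{The Multi-period Case}\label{sec:multi}

Let $f_n$ be the label observed at time $n$, and put $N_n:=Nf_0\cdots f_{n-1}$. Under every strategy, $(N_n)$ is a $P_1^\sigma$-martingale. Define
\[
U(N):=\sup_\sigma\{NJ_0(\sigma)+J_1(\sigma)\},\qquad g(N):=(N-1)^2-NU(N).
\]
We call $\sigma$ \emph{optimal at $N$} if it attains this supremum. The function $g$ determines the Bayes value through
\begin{equation}\label{value}
v\Big(\frac N{N+1}\Big)=\frac{U(N)}{N+1}=\frac{(N-1)^2-g(N)}{N(N+1)} .
\end{equation}

\begin{lemma}\label{lem:verif}
For every $N>0$ and every strategy $\sigma$,
\begin{equation}\label{verif}
H(N)-NJ_0(\sigma)-J_1(\sigma)=E_1^\sigma\sum_{n\ge0}\beta^n\Delta(N_n,a_n).
\end{equation}
Consequently, $0\le U\le H$, $g\ge0$, and $g(N)=(N-1)^2$ for $N\le1$.
\end{lemma}

\begin{proof}
On events determined by the history at time $n$ and the arm $a_n$, the density of $P_0^\sigma$ with respect to $P_1^\sigma$ is $N_n/N$. By Lemma~\ref{lem:arm},
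\[
NJ_0(\sigma)+J_1(\sigma)=(1-\beta)E_1^\sigma\sum_{n\ge0}\beta^n(N_n-2)1_{\{a_n\neq*\}} .
\]
Now sum $\beta^nE_1^\sigma\Delta(N_n,a_n)$ over $n<m$. The terms containing $H$ telescope to $H(N)-\beta^mE_1^\sigma H(N_m)$, and $0\le E_1^\sigma H(N_m)\le N$. Letting $m\to\infty$ proves \eqref{verif}. Lemma~\ref{lem:loss} gives $U\le H$, and the safe arm gives $U\ge0$. The statements about $g$ follow.
\end{proof}

\begin{lemma}\label{lem:bellman}
For every $N>0$,
\begin{equation}\label{bellman}
g(N)=\min\Big\{(N-1)^2,\ \min_{a\ne*}\Big[\varphi_a+\sum_{f\in F_a}x_a(f)\,g(Nf)\Big]\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Continuation strategies after different first observations can be chosen independently. Conditioning on the first pull therefore gives
\[
U(N)=\max\Big\{\beta U(N),\ \max_{a\ne*}\Big[(1-\beta)(N-2)+\beta\sum_fp_1(f|a)U(Nf)\Big]\Big\}.
\]
Since $U\ge0$ and $\beta<1$, the entry $\beta U(N)$ may be replaced by $0$. Multiply by $N$, subtract from $(N-1)^2$ and use \eqref{square}. Writing $B_a$ for the square bracket in \eqref{bellman}, we obtain
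\[
g(N)=\min\Big\{(N-1)^2,\ \min_{a\neq*}\big[(1-\lambda_a)g(N)+\lambda_aB_a\big]\Big\}.
\]
As $\lambda_a>0$, the last bracket minus $g(N)$ has the same sign as $B_a-g(N)$. This gives \eqref{bellman}.
\end{proof}

\subsection{Backward recursion}

By Lemmas~\ref{lem:loss} and \ref{lem:verif}, reaching the bound $H$ from $N\ge1$ amounts to selecting a martingale that stays in $[1,\infty)$, using free arms above $1$ and the safe arm at $1$. For $X\subseteq[1,\infty)$, let
\[
\Phi(X):=\{1\}\cup\{N\ge1: NF_a\subseteq X\text{ for some free risky arm }a\},
\]
and define
\[
Z_0:=[1,\infty),\qquad Z_{n+1}:=\Phi(Z_n),\qquad Z:=\bigcap_nZ_n .
\]
The map $\Phi$ is monotone, so the sets $Z_n$ decrease.

\begin{lemma}\label{lem:Z}
We have $Z\subseteq\Phi(Z)$. Every $X\subseteq[1,\infty)$ with $X\subseteq\Phi(X)$ is contained in $Z$.
\end{lemma}

\begin{proof}
Let $N\in Z\setminus\{1\}$. For every $n$, some free arm $a$ satisfies $NF_a\subseteq Z_n$. There are finitely many arms, so one of them does this for infinitely many $n$. For that arm, $NF_a\subseteq Z$. For the second claim, $X\subseteq Z_n$ implies $X\subseteq\Phi(X)\subseteq Z_{n+1}$.
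\end{proof}

\subsection{Forward extension}

\begin{proposition}\label{prop:scheme}
We have $Z=\{N>0:g(N)=0\}$. At every $N\in Z$ an optimal strategy exists. Under any such strategy, almost surely $N_n\in Z$ for all $n$, and $a_n\neq*$ whenever $N_n>1$.
\end{proposition}

\begin{proof}
Let $N\in Z$. We build a strategy forward in time, keeping $N_n\in Z$. If $N_n=1$, pull the safe arm. Otherwise, use Lemma~\ref{lem:Z} to pull a free arm $a$ with $N_nF_a\subseteq Z$. In both cases $N_{n+1}\in Z$, and $\Delta(N_n,a_n)=0$ by Lemma~\ref{lem:loss}. By \eqref{verif}, this strategy is optimal and $U(N)=H(N)$. Hence $g(N)=0$.

Conversely, let $X:=\{g=0\}$. By Lemma~\ref{lem:verif}, $X\subseteq[1,\infty)$. If $N\in X\setminus\{1\}$, then \eqref{bellman} and $g\ge0$ provide a free arm $a$ with $NF_a\subseteq X$. Thus $X\subseteq\Phi(X)$, and so $X\subseteq Z$.

Finally, let $\sigma$ be optimal at $N\in Z$. By \eqref{verif}, all losses $\Delta(N_n,a_n)$ vanish almost surely. Lemma~\ref{lem:loss} shows inductively that $N_n\ge1$, and that $a_n$ is a free risky arm whenever $N_n>1$. Every label of a pulled arm has positive probability. Therefore the set $X'$ of values that $(N_n)$ takes with positive probability satisfies $X'\subseteq\Phi(X')$, and $X'\subseteq Z$.
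\end{proof}

\begin{remark}
Suppose that the only risky arm is free and has $F=\{1/u,u\}$ with $u>1$. Then $Z=\{1,u,u^2,\dots\}$, since from any other point repeated division by $u$ jumps over the barrier. The bandit thus tests whether the odds are a power of $u$. The next section builds on this example.
\end{remark}

\section{Counter Programs}\label{sec:prog}

Fix $r\ge1$. For $w\in\N^r$, let $|w|$ be the sum of its entries. For $I\subseteq\{1,\dots,r\}$, write $w_I=0$ if $w_i=0$ for all $i\in I$, and $w_I\neq0$ otherwise. The unit vectors are $e_1,\dots,e_r$.

\begin{definition}
A \emph{program} consists of a finite set $Q$ of control states and finitely many \emph{instructions} $(q,I,d,S)$, each marked as \emph{free} or \emph{charged}. Here $q\in Q$, $I\subseteq\{1,\dots,r\}$, $d\in\N^r$, and $S\subseteq(Q\times\N^r)\setminus\{(q,d)\}$ has at most two elements.

A \emph{configuration} is a pair $(q,w)\in Q\times\N^r$. The instruction $(q,I,d,S)$ is \emph{enabled} at $(q,w)$ if $w\ge d$ and $(w-d)_I=0$. Its \emph{successors} are then the configurations $(q',w-d+d')$ with $(q',d')\in S$. The set of \emph{live} configurations is the largest set in which every element has an enabled free instruction whose successors all belong to the set.
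\end{definition}

\subsection{From a program to a bandit}

Choose the following distinct primes, in this order:
\begin{itemize}
\item \emph{audit primes} $s_{I,j}>4/\beta$, for $I\subseteq\{1,\dots,r\}$ and $j\in\{0,1,2\}$;
\item primes $b_1,\dots,b_r$ and $\ell_q$, $q\in Q$, all greater than $4/\beta$ times the largest audit prime;
\item a prime $u$ greater than all the others.
\end{itemize}
Write $b^w:=\prod_ib_i^{w_i}$. The \emph{code} of a configuration is $[q,w]:=\ell_qb^w$.

For each risky arm, the set $F$ consists of a set $C$ of one or two \emph{checking} fractions, one \emph{balancing} fraction $f^+$, and at most two \emph{successor} fractions. There are four types of arm.
\begin{itemize}
\item[(A)] For each instruction $(q,I,d,S)$,
\[
C=\Big\{\frac{s_{I,0}}{\ell_qb^d},\ \frac{s_{I,1}}{\ell_qb^d}\Big\},\qquad f^+=\frac{u\,s_{\emptyset,0}}{\ell_q},
\]
and the successor fractions are $\ell_{q'}b^{d'}/(\ell_qb^d)$ for $(q',d')\in S$.
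\item[(B)] For each $I$, $j$ and $i\notin I$: $C=\{s_{I,j'}/(s_{I,j}b_i):j'\ne j\}$ and $f^+=u$.
\item[(C)] For each $I$ and $j$: $C=\{1/s_{I,j}\}$ and $f^+=u$.
\item[(D)] One further arm: $C=\{1/u\}$ and $f^+=u$.
\end{itemize}
Only type (A) has successor fractions. By unique factorization, the fractions of an arm are distinct and different from $1$. The checking fractions are displayed in lowest terms and are at most $\beta/4$, while $f^+\ge2$. For every arm,
\begin{equation}\label{coprime}
\text{no prime divides the numerators of all its checking fractions.}
\end{equation}

Let $D_0\ge2$ bound the denominators of all checking fractions. Choose $L\in\N$ with $u\le2^L$, and put
\[
\rho:=(3D_0^2)^{-L-1}<4^{-L}.
\]
For a rational $\varepsilon>0$, give every successor fraction the weight $x(f)=\varepsilon$. Let the fee be $\varepsilon$ for arms of charged instructions and $0$ for all other arms. Give the checking fractions of an arm a common weight $\kappa$, and give $f^+$ a weight $\xi$.

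\begin{lemma}\label{lem:weights}
There is a rational $\varepsilon\in(0,\rho)$ such that, for every arm, $\kappa$ and $\xi$ can be chosen to give a design with $\kappa>1/3$.
\end{lemma}

\begin{proof}
The two equalities in \eqref{design} form a rational linear system for $(\kappa,\xi)$. Its matrix does not depend on $\varepsilon$, and its right-hand side is affine in $\varepsilon$. At $\varepsilon=0$ it reads
\[
|C|\kappa+\xi=1,\qquad \kappa\sum_{f\in C}f(1-f)=\xi f^+(f^+-1).
\]
This system is nonsingular, and its solution is positive. Since $f^+\ge2$, the solution satisfies
\[
\xi f^+\le\kappa\sum_{f\in C}f\le\beta/4 .
\]
Hence $\mu\le\beta/2$, $\xi\le1/8$ and $\kappa\ge7/16$. By continuity, the inequalities $\xi>0$, $\kappa>1/3$ and $\mu<\beta$ hold for all of the finitely many arms when $\varepsilon$ is small.
\end{proof}

Fix such an $\varepsilon$. Lemma~\ref{lem:arm} then produces a two-model bandit with at most six payoffs per arm.

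\subsection{The value at a code}

With $m\in\N$ and $w\in\N^r$, define the \emph{good} and \emph{bad} numbers by
\begin{align*}
\mathcal G&:=\{u^m\}\cup\{s_{I,j}u^mb^w:w_I=0\},\\
\mathcal B&:=(\Q_{>0}\setminus\N)\cup\{u^mb^w:w\ne0\}\cup\{s_{I,j}u^mb^w:w_I\ne0\}.
\end{align*}
Note that $1\notin\mathcal B$.

\begin{lemma}\label{lem:good}
We have $\mathcal G\subseteq Z$. If an instruction is enabled at $(q,w)$, then the checking and balancing fractions of its arm send $[q,w]$ into $\mathcal G$, and the successor fractions send $[q,w]$ to the codes of the successors.
\end{lemma}

\begin{proof}
We verify that $\mathcal G\subseteq\Phi(\mathcal G)$ and apply Lemma~\ref{lem:Z}. The set $\mathcal G$ is closed under multiplication by $u$, so for arms of types (B)--(D) only the checking fractions matter. At $u^m$ with $m\ge1$, use (D). At $s_{I,j}u^m$, use (C). At $s_{I,j}u^mb^w\in\mathcal G$ with $w\neq0$, choose $i$ with $w_i>0$. Then $i\notin I$, and we use (B).

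For the second claim, the checking fractions lead to $s_{I,j}b^{w-d}$ with $j\in\{0,1\}$, and $f^+$ leads to $s_{\emptyset,0}ub^w$. These numbers are good. The statement about successors is immediate from the definition.
\end{proof}

\begin{lemma}\label{lem:bad}
Let $a$ be a risky arm. Suppose either that $N\in\mathcal B$, or that $N=[q,w]$ and $a$ is not the arm of an instruction enabled at $(q,w)$. Then $Nf\in\mathcal B$ for some checking fraction $f$ of $a$.
\end{lemma}

\begin{proof}
If $N$ is not an integer, take a prime dividing its denominator. By \eqref{coprime}, some checking fraction $f$ has a numerator not divisible by this prime. Then $Nf$ is not an integer.

Now let $N$ be an integer. We may assume that the denominators of the checking fractions divide $N$, since otherwise some $Nf$ is not an integer.

Suppose $N\in\mathcal B$. No $\ell_q$ divides $N$, so $a$ is not of type (A). The checking fraction of type (D) only lowers $m$, which leaves the number bad. If $a$ is of type (B) or (C) with indices $I,j$, then $N=s_{I,j}u^mb^w$ with $w_I\ne0$. Type (B) changes $j$ and lowers an entry of $w$ outside $I$. Type (C) leads to $u^mb^w$ with $w\ne0$. Both results are bad.

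Suppose $N=[q,w]$. Neither $u$ nor an audit prime divides $N$, so $a$ belongs to an instruction $(q,I,d,S)$ with $w\ge d$. As it is not enabled, $(w-d)_I\neq0$. Hence $s_{I,0}b^{w-d}$ is bad.
\end{proof}

The next lemma shows that the backward recursion discards every bad number, and it bounds the resulting loss from below.

\begin{lemma}\label{lem:gap}
Let $n\in\N$. If $N\in\mathcal B$ has denominator at most $D$ and $N<2^n$, then
\[
g(N)\ge(3D_0^2)^{-n}D^{-2}.
\]
In particular, $\mathcal B\cap Z=\emptyset$.
\end{lemma}

\begin{proof}
Since $N\neq1$, we have $(N-1)^2\ge D^{-2}$. For $n=0$ the claim follows from Lemma~\ref{lem:verif}. Let $n\ge1$ and let $a$ be a risky arm. Lemma~\ref{lem:bad} gives a checking fraction $f$ with $Nf\in\mathcal B$. This number is smaller than $2^{n-1}$ and has denominator at most $DD_0$. By induction, the bracket belonging to $a$ in \eqref{bellman} is at least
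\[
\tfrac13\,g(Nf)\ge\tfrac13(3D_0^2)^{-(n-1)}(DD_0)^{-2}=(3D_0^2)^{-n}D^{-2}.
\]
Thus every entry in \eqref{bellman} satisfies the bound. The last claim follows from Proposition~\ref{prop:scheme}.
\end{proof}

For a configuration $\gamma=(q,w)$, write $g(\gamma):=g([q,w])$. Define
\[
T(\gamma):=\min_{\iota}\Big\{\varepsilon1_{\{\iota\text{ is charged}\}}+\varepsilon\sum_{\gamma'}g(\gamma')\Big\},
\]
where $\iota$ runs over the instructions enabled at $\gamma$, $\gamma'$ runs over the successors under $\iota$, and $\min\emptyset=\infty$.

\begin{proposition}\label{prop:sim}
For every configuration $\gamma=(q,w)$,
\begin{equation}\label{sandwich}
\min\{T(\gamma),\rho^{|w|+1}\}\le g(\gamma)\le T(\gamma).
\end{equation}
Moreover, $\gamma$ is live if and only if $g(\gamma)=0$.
\end{proposition}

\begin{proof}
Consider \eqref{bellman} at $N=[q,w]$. By Lemma~\ref{lem:good} and Proposition~\ref{prop:scheme}, the minimum over the arms of enabled instructions is $T(\gamma)$. The entry $(N-1)^2$ is at least $1$. Every other risky arm has a checking fraction $f$ with $Nf\in\mathcal B$. This number has denominator at most $D_0$, and $Nf<N\le2^{L(|w|+1)}$. By Lemma~\ref{lem:gap}, the bracket of such an arm is at least
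\[
\tfrac13(3D_0^2)^{-L(|w|+1)}D_0^{-2}=(3D_0^2)^{-L(|w|+1)-1}\ge\rho^{|w|+1}.
\]
This proves \eqref{sandwich}.

If $g(\gamma)=0$, then $T(\gamma)=0$. So $\gamma$ has an enabled free instruction at all of whose successors $g$ vanishes. Hence all configurations with $g=0$ are live. Conversely, let $X$ consist of $\mathcal G$ and the codes of all live configurations. Lemma~\ref{lem:good} and its proof show that $X\subseteq\Phi(X)$. Thus $X\subseteq Z$, and $g$ vanishes on $X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bandit}}

\emph{Step 1. The program.} Take the sets $K_0,K_1$ of Lemma~\ref{lem:kleene}. For $i=0,1$, let $M_i$ be a register machine for $K_i$ as in Lemma~\ref{lem:minsky}, with initial state $q_i$. We take their state sets to be disjoint, and choose $r$ so that neither machine uses counter $r$. The program has three parts. All instructions are free except the one marked as charged.

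The first part contains the two machines. An increment of counter $i$ at $q$ with target $q'$ becomes $(q,\emptyset,0,\{(q',e_i)\})$. A test of counter $i$ at $q$, with target $q'$ if it is zero and $q''$ otherwise, becomes the pair
\[
(q,\{i\},0,\{(q',0)\}),\qquad(q,\emptyset,e_i,\{(q'',0)\}).
\]
Halting states have no instruction. At any other machine configuration exactly one instruction is enabled. Therefore
\begin{equation}\label{live}
(q_i,ke_1)\text{ is live}\iff k\notin K_i .
\end{equation}

The second part has states $\mathsf{gen}$ and $\mathsf{pick}$, with instructions
\[
(\mathsf{gen},\emptyset,0,\{(\mathsf{gen},e_1),(\mathsf{pick},0)\}),\qquad
(\mathsf{pick},\emptyset,0,\{(q_i,0)\})\quad(i=0,1).
\]

The third part has a copy $\bar q$ of each state $q$ of $M_0$, and a state $\mathsf{toll}$. For each instruction $(q,I,d,\{(q',d')\})$ obtained from $M_0$, include
\[
(\bar q,I,d,\{(\bar q',d''),(\mathsf{toll},d'')\}),\qquad d'':=d'+(1+|d|-|d'|)e_r .
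\]
The copy thus runs like $M_0$, except that counter $r$ is padded so that $|w|$ grows by exactly one at each step. For each halting state $q$ of $M_0$, include $(\bar q,\emptyset,0,\emptyset)$. Finally, include $(\mathsf{toll},\emptyset,e_i,\{(\mathsf{toll},0)\})$ for $i=1,\dots,r$, and the charged instruction $(\mathsf{toll},\{1,\dots,r\},0,\emptyset)$.

We show that the bandit of this program has properties (i)--(iii).

\emph{Step 2. Upper bounds.} Let $v_n(\pi)$ be the optimal value when only the first $n$ payoffs are counted. It is a maximum over finitely many pure strategies, hence a rational number computable from $n$ and $\pi$. Mean payoffs lie in $[-2,1]$, so $|v(\pi)-v_n(\pi)|\le2\beta^n$. Thus $v(\pi)\ge c$ if and only if $v_n(\pi)+2\beta^n\ge c$ for all $n$. Likewise, $v(\pi)>c$ if and only if $v_n(\pi)-2\beta^n>c$ for some $n$. The sets in (i) and (ii) therefore belong to $\Pi^0_1$ and $\Sigma^0_1$, respectively.

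\emph{Step 3. Weak thresholds.} Given $k$, put
\[
N:=[q_0,ke_1],\qquad \pi:=\frac N{N+1},\qquad c:=\frac{(N-1)^2}{N(N+1)} .
\]
By \eqref{value} and $g\ge0$, we have $v(\pi)\ge c$ if and only if $g(N)=0$. By Proposition~\ref{prop:sim} and \eqref{live}, this holds if and only if $k\notin K_0$. This proves (i).

\emph{Step 4. Strict thresholds.} We first claim that
\begin{equation}\label{toll}
g(\mathsf{toll},w)=\varepsilon^{|w|+1}.
\end{equation}
For $w=0$ only the charged instruction is enabled, so $T(\mathsf{toll},0)=\varepsilon$. For $w\neq0$ only decrements are enabled, so $T(\mathsf{toll},w)=\varepsilon\cdot\varepsilon^{|w|}$ by induction. Since $\varepsilon<\rho$, the two bounds in \eqref{sandwich} coincide in both cases.

Let $\gamma_0=(\bar q_0,ke_1),\gamma_1,\dots$ be the run of the copy of $M_0$. The counters of $\gamma_j$ sum to $k+j$. If $\gamma_j$ is not halting, then \eqref{toll} gives
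\begin{equation}\label{run}
g(\gamma_j)\le T(\gamma_j)=\varepsilon g(\gamma_{j+1})+\varepsilon^{k+j+3}.
\end{equation}
Put $t_j:=\varepsilon^{k+j+3}/(1-\varepsilon^2)$, so that $t_j=\varepsilon t_{j+1}+\varepsilon^{k+j+3}$.

If $k\in K_0$, the run halts at some step $n$, where $g(\gamma_n)=0$. Iterating \eqref{run} yields
\[
g(\gamma_0)\le\sum_{j<n}\varepsilon^{k+2j+3}<t_0 .
\]

If $k\notin K_0$, the run is infinite. By \eqref{bellman}, $g(\gamma_j)\le4^{L(k+j+1)}$. As $\varepsilon<4^{-L}$, it follows that $\varepsilon^jg(\gamma_j)\to0$. Iterating \eqref{run} from step $j$ onward therefore gives $g(\gamma_j)\le t_j$ for every $j$. Hence $T(\gamma_j)\le t_j<\rho^{k+j+1}$, and \eqref{sandwich} shows that \eqref{run} is an equality for all $j$. Iterating once more gives $g(\gamma_0)=t_0$.

Now put
\[
N:=[\bar q_0,ke_1],\qquad\pi:=\frac N{N+1},\qquad c:=\frac{(N-1)^2-t_0}{N(N+1)}\in[0,1].
\]
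By \eqref{value}, $v(\pi)>c$ if and only if $k\in K_0$. This proves (ii).

\emph{Step 5. Optimal strategies.} Since $K_0\cap K_1=\emptyset$, \eqref{live} shows that every $(\mathsf{pick},ke_1)$ is live. Hence so is every $(\mathsf{gen},ke_1)$. Let $N:=[\mathsf{gen},0]$ and $\pi:=N/(N+1)$. By Propositions~\ref{prop:scheme} and \ref{prop:sim}, the value $v(\pi)=(N-1)^2/(N(N+1))$ is attained.

Let $\sigma$ be optimal. Consider a history of positive probability at which the odds are the code of a configuration $\gamma$. By Proposition~\ref{prop:scheme}, every arm that $\sigma$ may pull there is risky and keeps the odds in $Z$. By Lemmas~\ref{lem:bad} and \ref{lem:gap} and Proposition~\ref{prop:sim}, it is the arm of an instruction enabled at $\gamma$ whose successors are live.

The state $\mathsf{gen}$ has only one instruction. Let $h_k$ be the history in which its arm is pulled $k+1$ times, the first $k$ outcomes are the successor fraction leading to $\mathsf{gen}$, and the last is the one leading to $\mathsf{pick}$. By the preceding paragraph, $h_k$ has positive probability under $\sigma$. The odds after $h_k$ are $[\mathsf{pick},ke_1]$. Hence $\sigma(h_k)$ is supported on the two arms of $\mathsf{pick}$, and it can give positive mass to the arm leading to $q_i$ only if $k\notin K_i$.

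Suppose that $\sigma$ is computable. Approximating $\sigma(h_k)$ to within $1/10$ and taking the larger entry, we compute an index $i(k)$ whose arm has positive mass. The recursive set $\{k:i(k)=1\}$ then contains $K_0$ and is disjoint from $K_1$. This contradicts Lemma~\ref{lem:kleene} and proves (iii). \qed

\section{The Multi-state Extension}\label{sec:memdp}

We now turn discounting into termination and payoffs into probabilities of reaching a target. An initial bet on the environment makes the worst-case and prior values equal.

Take the bandit of Theorem~\ref{thm:bandit} for any fixed $\beta$, and number the payoffs of each arm by elements of $\{1,\dots,6\}$. Let $m_\theta(a)\in[-2,1]$ be the mean payoff of arm $a$ under model $\theta$. Given rational $\pi\in(0,1)$ and $c\in[0,1]$, put $\pi_0:=\pi$, $\pi_1:=1-\pi$ and
\[
y_\theta(a):=\frac12+\frac{\pi_\theta m_\theta(a)-c/2}{12}\in\Big[\frac14,\frac34\Big].
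\]
The MEMDP has states $\mathsf{init},1,\dots,6,\mathsf{win},\mathsf{lose}$. The last two are absorbing, and the target is $\mathsf{win}$. The transitions in environment $\theta$ are as follows.
\begin{itemize}
\item At $\mathsf{init}$ there are two actions $i\in\{0,1\}$. Action $i$ leads to state $1$ with probability $1/2$. It leads to $\mathsf{win}$ with probability $3/8$ if $i=\theta$ and $1/8$ otherwise, and to $\mathsf{lose}$ with the remaining probability.
\item At the states $1,\dots,6$ the actions are the arms. Action $a$ leads to state $j$ with probability $\beta p_\theta(j|a)$, which is zero if $a$ has no payoff numbered $j$. It leads to $\mathsf{win}$ with probability $(1-\beta)y_\theta(a)$, and to $\mathsf{lose}$ with the remaining probability.
\end{itemize}
The two kernels have the same supports.

\begin{proposition}\label{prop:memdp}
The worst-case value and the prior value of this MEMDP both equal
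\[
\frac12+\frac{v(\pi)-c}{48}.
\]
Both are attained if $v(\pi)$ is attained.
\end{proposition}

\begin{proof}
After the initial action and until absorption, histories of the MEMDP correspond to histories of the bandit. A strategy of the MEMDP is therefore given by the probability $\alpha$ of the initial action $0$ and a bandit strategy for each initial action. Under a bandit strategy $\sigma$, the probability of reaching $\mathsf{win}$ from state $1$ is
\[
W_\theta=(1-\beta)\sum_{n\ge0}\beta^nE_\theta^\sigma y_\theta(a_n)
=\frac12+\frac{\pi_\theta J_\theta(\sigma)-c/2}{12}\in\Big[\frac14,\frac34\Big].
\]
If $\sigma$ is used after both initial actions, then
\[
R_0=\frac{W_0}2+\frac18+\frac\alpha4,\qquad R_1=\frac{W_1}2+\frac38-\frac\alpha4 ,
\]
and hence
\begin{equation}\label{avg}
\frac{R_0+R_1}2=\frac12+\frac{\pi J_0(\sigma)+(1-\pi)J_1(\sigma)-c}{48}.
\end{equation}
For a general strategy, $(R_0+R_1)/2$ is the average of two such expressions with weights $\alpha$ and $1-\alpha$. This identifies the prior value, which is an upper bound for the worst-case value. Conversely, for any $\sigma$ the choice $\alpha:=\frac12-(W_0-W_1)\in[0,1]$ makes $R_0=R_1$, so that both equal \eqref{avg}.
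\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:memdp}]
Part (iii) follows from Theorem~\ref{thm:bandit} and Proposition~\ref{prop:memdp}.

For (i), use the pairs $(\pi,c)$ of Step 3 in the proof of Theorem~\ref{thm:bandit}. If $k\notin K_0$, then $v(\pi)=c$ is attained, and some strategy has $R_0=R_1=\frac12$. If $k\in K_0$, the worst-case value is less than $\frac12$.

A strategy as in (ii) exists if and only if the worst-case value exceeds $\frac12$, which is undecidable by (iii). After $n+1$ steps the process has been absorbed with probability at least $1-\beta^n$, whatever the strategy and the environment. Thus a witness remains a witness if, after sufficiently many steps, it is replaced by a constant action. The resulting strategy has finite memory. This proves (ii).

Finally, take $\pi$ from Theorem~\ref{thm:bandit}(iii) and $c:=v(\pi)$. By Proposition~\ref{prop:memdp}, the answer to (i) is yes. By \eqref{avg}, any witness must continue with an optimal bandit strategy after each initial action that it uses with positive probability. A computable witness would therefore give a computable optimal strategy, and there is none.
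\end{proof}

\begin{remark}
The number of arms in Theorem~\ref{thm:bandit} is fixed but large, and we have not tried to reduce it. The construction also needs more than two payoffs per arm. It does not settle the threshold problem for two-model bandits with Bernoulli payoffs.
\end{remark}

\appendix
\section*{Appendix}

A \emph{register machine} has finitely many states and finitely many counters with values in $\N$. Each state carries one of three commands: halt; add one to a given counter and go to a given state; or test a given counter, going to one state if it is zero, and otherwise subtracting one and going to another state.

\begin{lemma}[{\cite[Chapter 11]{Minsky}}]\label{lem:minsky}
For every recursively enumerable $K\subseteq\N$ there is a register machine which, started with $k$ in the first counter and zero in all others, halts if and only if $k\in K$.
\end{lemma}

By alternating between two copies of the state set, we may assume that no command leads from a state to itself. This is done in Section~\ref{sec:prog}, and it ensures that $(q,d)\notin S$ for the instructions obtained from the machines.

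\begin{lemma}[Kleene; see {\cite[Chapter 7]{Rogers}}]\label{lem:kleene}
There are disjoint recursively enumerable sets $K_0,K_1\subseteq\N$ such that $K_0$ is $\Sigma^0_1$-complete and no recursive set contains $K_0$ while being disjoint from $K_1$.
\end{lemma}

One may take $K_i=\{k:\psi_k(k)=i\}$, where $(\psi_k)$ is a standard enumeration of the partial computable functions.

\begin{thebibliography}{99}

\bibitem{BZ} E.~Bayraktar and Y.~Zhang, \emph{Fundamental theorem of asset pricing under transaction costs and model uncertainty}, Math. Oper. Res. 41 (2016), 1039--1054.

\bibitem{BH} P.~Bolton and C.~Harris, \emph{Strategic experimentation}, Econometrica 67 (1999), 349--374.

\bibitem{BR} B.~Bordais and J.-F.~Raskin, \emph{Multi-environment MDPs with prior and universal semantics}, arXiv:2602.10938, 2026.

\bibitem{Bovy} E.~M.~Bovy, C.~Probine, M.~Suilen, U.~Topcu and N.~Jansen, \emph{On the complexity gap between POMDPs and multi-environment POMDPs}, arXiv:2610.15010, 2026.

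\bibitem{Brice} L.~Brice, F.~Cano, K.~Chatterjee, T.~A.~Henzinger and S.~Muroya, \emph{Multi-environment POMDPs with finite-horizon objectives}, arXiv:2605.07537, 2026.

\bibitem{CDRS} K.~Chatterjee, L.~Doyen, J.-F.~Raskin and O.~Sankur, \emph{The value problem for multiple-environment MDPs with parity objective}, arXiv:2504.15960, 2025.

\bibitem{Conway} J.~H.~Conway, \emph{FRACTRAN: a simple universal programming language for arithmetic}, in Open Problems in Communication and Computation, Springer, 1987, 4--26.

\bibitem{Feldman} D.~Feldman, \emph{Contributions to the ``two-armed bandit'' problem}, Ann. Math. Statist. 33 (1962), 847--856.

\bibitem{Gittins} J.~C.~Gittins, \emph{Bandit processes and dynamic allocation indices}, J. Roy. Statist. Soc. Ser. B 41 (1979), 148--177.

\bibitem{LMSS} P.~Lincoln, J.~Mitchell, A.~Scedrov and N.~Shankar, \emph{Decision problems for propositional linear logic}, Ann. Pure Appl. Logic 56 (1992), 239--311.

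\bibitem{MHC} O.~Madani, S.~Hanks and A.~Condon, \emph{On the undecidability of probabilistic planning and related stochastic optimization problems}, Artificial Intelligence 147 (2003), 5--34.

\bibitem{Minsky} M.~L.~Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem{NPR} R.~Niskanen, I.~Potapov and J.~Reichert, \emph{Undecidability of two-dimensional robot games}, Proc. MFCS, 2016.

\bibitem{Rabin} M.~O.~Rabin, \emph{Effective computability of winning strategies}, in Contributions to the Theory of Games III, Princeton University Press, 1957, 147--157.

\bibitem{RS} J.-F.~Raskin and O.~Sankur, \emph{Multiple-environment Markov decision processes}, Proc. FSTTCS, 2014, 531--543.

\bibitem{Rogers} H.~Rogers, Jr., \emph{Theory of Recursive Functions and Effective Computability}, McGraw-Hill, 1967.

\bibitem{Rokhlin} D.~B.~Rokhlin, \emph{Martingale selection problem and asset pricing in finite discrete time}, Electron. Commun. Probab. 12 (2007), 1--8.

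\bibitem{Rote} G.~Rote, \emph{Probabilistic finite automaton emptiness is undecidable for a fixed automaton}, Proc. MFCS, 2025.

\bibitem{SKD} L.~N.~Steimle, D.~L.~Kaufman and B.~T.~Denton, \emph{Multi-model Markov decision processes}, IISE Transactions 53 (2021), 1124--1139.

\bibitem{Wald} A.~Wald, \emph{Sequential Analysis}, Wiley, 1947.

\end{thebibliography}
\end{document}
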